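\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,enumitem}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Ksp}{\operatorname{K}_0^{\operatorname{sp}}}
\newcommand{\Kz}{\operatorname{K}_0}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\idx}{index}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
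\newtheorem{IntroDefinition}[IntroTheorem]{Definition}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[The higher index by counting dimensions]{Additivity of the higher index by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cluster tilting object in a $(d+2)$-angulated category gives each object an index. J{\o}rgensen proved that the index is additive on $(d+2)$-angles up to an error term, and deduced a construction of higher tropical friezes. His proof takes place in an ambient triangulated category.

\medskip
\noindent
We prove both results using only long exact Hom sequences and linear algebra. The main step is an identity between ranks, which holds for any two $(d+2)$-angles. No octahedral axiom is used, and the assumption that there is an ambient triangulated category is removed.
\end{abstract}

\maketitle

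\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

This paper gives a short proof of the two main theorems of J{\o}rgensen's paper \cite{J}. They concern the following notions.
\begin{itemize}
\setlength\itemsep{4pt}
  \item The index on a triangulated category with a cluster tilting object is due to Palu, see \cite[sec.\ 2.1]{P}. He computed its failure to be additive on triangles in \cite[prop.\ 2.2]{P}.
  \item Tropical friezes on triangulated categories are due to Guo, who constructed them from the index, see \cite[def.\ 2.2 and thm.\ 3.1]{G}.
  \item The $(d+2)$-angulated categories of Geiss, Keller, and Oppermann are higher versions of triangulated categories, see \cite[def.\ 2.1]{GKO}. Their cluster tilting objects were introduced by Oppermann and Thomas, see \cite[def.\ 5.3]{OT}.
\end{itemize}
Throughout, $k$ is a field, $d \geqslant 1$ is an integer, and $\cS$ is a $k$-linear $\Hom$-finite $(d+2)$-angulated category with split idempotents and $d$-suspension functor $\Sigma^d$.

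\subsection{Background: Higher tropical friezes}
\label{subsec:friezes}

Suppose for the moment that $\cS$ is {\em $2d$-Calabi--Yau}, that is, $\cS(s,s')$ is naturally dual to $\cS(s',\Sigma^{2d}s)$. Two indecomposable objects $s_0$, $s_{d+1}$ form an {\em exchange pair} if $\cS(s_0,\Sigma^d s_{d+1})$ is one dimensional. By duality, so is $\cS(s_{d+1},\Sigma^d s_0)$, and non-zero elements $\gamma_0$, $\gamma_{d+1}$ of these spaces can be completed to $(d+2)$-angles
\begin{align}
\label{equ:exchange1}
  & s_{d+1} \to x_d \to \cdots \to x_1 \to s_0 \xrightarrow{\gamma_0} \Sigma^d s_{d+1}, \\
\label{equ:exchange2}
  & s_0 \to y_1 \to \cdots \to y_d \to s_{d+1} \xrightarrow{\gamma_{d+1}} \Sigma^d s_0.
\end{align}

\begin{IntroDefinition}[{\cite[def.\ A]{J}}]
\label{def:frieze}
A {\em tropical frieze} is an isomorphism invariant map $f : \obj \cS \to \BZ$ which takes direct sums to sums and satisfies
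\[
  f(s_0) + (-1)^{d+1} f(s_{d+1})
  = \max \Bigg\{ \sum_{i=1}^d (-1)^{i+1} f(x_i), \sum_{i=1}^d (-1)^{i+1} f(y_i) \Bigg\}
\]
whenever \eqref{equ:exchange1} and \eqref{equ:exchange2} arise from an exchange pair as above.
\hfill $\Box$
\end{IntroDefinition}

\subsection{Background: The higher index}
\label{subsec:index}

No Calabi--Yau condition is needed here. Let $t \in \cS$ be an {\em Oppermann--Thomas cluster tilting object} and write $\cT = \add(t)$. This means that $\cS(t,\Sigma^d t) = 0$ and that each $s \in \cS$ has a {\em resolution}, by which we mean a $(d+2)$-angle
\begin{equation}
\label{equ:resolution}
  t_d \to \cdots \to t_0 \xrightarrow{\pi} s \xrightarrow{\delta} \Sigma^d t_d
  \quad \mbox{with } t_i \in \cT.
\end{equation}

\begin{IntroDefinition}[{\cite[def.\ B]{J}}]
\label{def:index}
The {\em index} of $s$ is the following element of the split Grothendieck group $\Ksp(\cT)$:
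\[
\tag*{$\Box$}
  \idx_{\cT}(s) = \sum_{i=0}^d (-1)^i [t_i].
\]
\end{IntroDefinition}

In \cite{J} a minimal resolution is used. Remark \ref{rmk:well_defined} shows that every resolution gives the same element.

\subsection{The theorems}

Write $\Gamma = \End_{\cS}(t)$, and let $F = \cS(t,-)$, a functor from $\cS$ to the category $\fmod \Gamma$ of finite dimensional right $\Gamma$-modules.

\begin{IntroTheorem}[=Theorem \ref{thm:additive}]
\label{thm:C}
Exactly one group homomorphism $\theta : \Kz(\fmod \Gamma) \to \Ksp(\cT)$ satisfies
\[
  \sum_{i=0}^{d+1} (-1)^i \idx_{\cT}(s_i) = \theta\big( [\Image F\gamma] \big)
\]
for every $(d+2)$-angle $s_{d+1} \to \cdots \to s_0 \xrightarrow{\gamma} \Sigma^d s_{d+1}$ in $\cS$.
\hfill $\Box$
\end{IntroTheorem}

\begin{IntroTheorem}[=Theorem \ref{thm:frieze}]
\label{thm:D}
Let $d$ be odd and $\cS$ be $2d$-Calabi--Yau. If a group homomorphism $\varphi : \Ksp(\cT) \to \BZ$ has $\varphi\theta([M]) \geqslant 0$ for all $M \in \fmod \Gamma$, then $\varphi \circ \idx_{\cT}$ is a tropical frieze.
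\hfill $\Box$
\end{IntroTheorem}

These are \cite[thms.\ C and D]{J}, with one hypothesis fewer. In \cite{J} the category $\cS$ must be {\em standard}: its $(d+2)$-angles must come from an embedding as a $d$-cluster tilting subcategory of a $\Hom$-finite triangulated category. In that case, the uniqueness in Theorem \ref{thm:C} shows that our $\theta$ is the one in \cite{J}.

\subsection{Earlier proofs and the present one}

The proof of Theorem \ref{thm:C} in \cite{J} defines a second index on the ambient triangulated category. It proves additivity of that index on triangles, using results of Iyama and Yoshino \cite{IY} and the octahedral axiom, then transfers the result to $(d+2)$-angles through towers of triangles.

The step about triangles has since been generalised and reproved by J{\o}rgensen and Shah \cite[thm.\ A]{JS}, by Ogawa and Shah \cite{OS} using localisation of extriangulated categories, and by Fedele, J{\o}rgensen, and Shah \cite[thm.\ F]{FJS1} using functor categories. There is an analogue for $d$-exact categories in \cite{FJS2}. In these papers the index lies in a relative Grothendieck group. To reach Theorem \ref{thm:C} from the triangulated results, one must still identify that group with $\Ksp(\cT)$ and pass from triangles to $(d+2)$-angles. We know of no earlier proof which stays inside $\cS$.

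Our proof bypasses the triangulated results and does not reprove them. An element of $\Ksp(\cT)$ is determined by the dimensions of the spaces of morphisms into it from objects $y \in \cS$. We compute these dimensions for the alternating sum in Theorem \ref{thm:C}, and find that they are linear functions of $[\Image F\gamma]$. This proves the theorem.

The ingredients have the following origins. Lemma \ref{lem:detect} adapts Auslander's theorem that modules are determined by dimensions of Hom spaces, see \cite{A}. Lemma \ref{lem:index_dimension} is a version in the other variable of a formula of Reid, see \cite[prop.\ 3.1]{R}. Reid combined his formula with Auslander's theorem to recover indecomposable objects from their indices, and this is the closest precedent for our method. Lemma \ref{lem:reciprocity} is a numerical form of the classical double complex argument for balancing $\operatorname{Tor}$. Its use for the index, and the resulting formula in Proposition \ref{pro:defect}, appear to be new. The short deduction of Theorem \ref{thm:D} from Theorem \ref{thm:C} is J{\o}rgensen's, and is included for completeness.

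Section \ref{sec:prelim} fixes notation. Section \ref{sec:dimensions} describes the index by dimensions, and Section \ref{sec:reciprocity} proves the identity between ranks. Theorems \ref{thm:C} and \ref{thm:D} are proved in Sections \ref{sec:theta} and \ref{sec:friezes}. Section \ref{sec:example} checks the main formula in an example.

\section{Preliminaries}
\label{sec:prelim}

We record the standard facts on which the paper depends.

\begin{Setup}
\label{set:blanket}
We keep $k$, $d$, $\cS$, $t$, $\cT$, $\Gamma$, and $F$ from the introduction. No Calabi--Yau condition is imposed before Section \ref{sec:friezes}. Dimensions and ranks are taken over $k$. We write $[\cT](y,s)$ for the space of morphisms $y \to s$ which factor through an object of $\cT$, and $\underline{\cS}(y,s)$ for the quotient $\cS(y,s)/[\cT](y,s)$.
\hfill $\Box$
\end{Setup}

\begin{Remark}
\label{rmk:angles}
Only two properties of $(d+2)$-angles will be used.
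\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{4pt}
  \item Each morphism occurs in a $(d+2)$-angle, in any prescribed position. This is by \cite[def.\ 2.1, (F1)(c) and (F2)]{GKO}.
  \item Applying the powers of $\Sigma^d$ extends a $(d+2)$-angle to a doubly infinite sequence. The functors $\cS(y,-)$ and $\cS(-,y)$ make this sequence exact for each $y \in \cS$. This is \cite[prop.\ 2.5(a)]{GKO} and its dual.
\hfill $\Box$
\end{enumerate}
\end{Remark}

The category $\cS$ is Krull--Schmidt, so the indecomposable summands of $t$ give a basis of $\Ksp(\cT)$. The functor $F$ restricts to an equivalence from $\cT$ to the projective modules in $\fmod \Gamma$, and $\Hom_{\Gamma}(Ft',F-) \cong \cS(t',-)$ for $t' \in \cT$.

\begin{Definition}
For $y \in \cS$, define a homomorphism $\langle y,- \rangle : \Ksp(\cT) \to \BZ$ by
\[
  \langle y,[t'] \rangle = \dim \cS(y,t').
\]
Define a bilinear map $(-,-) : \Ksp(\cT) \times \Kz(\fmod \Gamma) \to \BZ$ by
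\[
\tag*{$\Box$}
  \big( [t'],[M] \big) = \dim \Hom_{\Gamma}(Ft',M).
\]
\end{Definition}

The second map is well-defined because $\Hom_{\Gamma}(Ft',-)$ is exact. For the same reason, each morphism $\gamma$ in $\cS$ satisfies
\begin{equation}
\label{equ:rank}
  \big( [t'],[\Image F\gamma] \big) = \rank \cS(t',\gamma).
\end{equation}

\begin{Lemma}
\label{lem:approximations}
Given a resolution \eqref{equ:resolution} and an object $x \in \cS$, we have
\[
  \Image \cS(x,\pi) = [\cT](x,s)
  \quad \mbox{and} \quad
  \Image \cS(\Sigma^{-d}\delta,x) = [\cT](\Sigma^{-d}s,x).
\]
\end{Lemma}

\begin{proof}
The inclusions $\subseteq$ hold because $t_0,t_d \in \cT$. For the reverse inclusions, let $t' \in \cT$. Each morphism $t' \to s$ factors through $\pi$ since $\cS(t',\Sigma^d t_d) = 0$. Each morphism $\Sigma^{-d}s \to t'$ factors through $\Sigma^{-d}\delta$ since $\cS(\Sigma^{-d}t_0,t') = 0$.
\end{proof}

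\section{The index in terms of dimensions}
\label{sec:dimensions}

We show that the maps $\langle y,- \rangle$ detect elements of $\Ksp(\cT)$, and evaluate them on the index.

\begin{Lemma}
\label{lem:detect}
If $\alpha \in \Ksp(\cT)$ satisfies $\langle y,\alpha \rangle = 0$ for all $y \in \cS$, then $\alpha = 0$.
\end{Lemma}

\begin{proof}
Let $u \in \cT$ be indecomposable, and let $\rad$ denote the radical of $\cS$. Choose $\iota : u \to u' = t^{\oplus n}$ whose components form a basis of $\rad(u,t)$. The image of $\cS(\iota,t')$ is $\rad(u,t')$ for $t' = t$, hence for all $t' \in \cT$.

Choose a $(d+2)$-angle $y_d \to \cdots \to y_1 \to u \xrightarrow{\iota} u' \to \Sigma^d y_d$. Since $\cS(\Sigma^{-d}u',t') = 0$, applying $\cS(-,t')$ gives an exact sequence
\[
  0 \to \cS(u,t')/\rad(u,t') \to \cS(y_1,t') \to \cdots \to \cS(y_d,t') \to 0.
\]
The first space has dimension $e$ times the multiplicity of $u$ in $t'$, where $e = \dim \cS(u,u)/\rad(u,u) > 0$. By linearity, $e$ times the coefficient of $[u]$ in $\alpha$ equals $\sum_{i=1}^d (-1)^{i-1} \langle y_i,\alpha \rangle$, which is zero.
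\end{proof}

\begin{Lemma}
\label{lem:index_dimension}
For $y,s \in \cS$, and with the index computed from any resolution of $s$,
\[
  \langle y,\idx_{\cT}(s) \rangle
  = \dim\, [\cT](y,s) + (-1)^d \dim \underline{\cS}(\Sigma^d y,s).
\]
\end{Lemma}

\begin{proof}
The resolution \eqref{equ:resolution} gives an exact sequence
\[
  \cS(y,\Sigma^{-d}t_0) \to \cS(y,\Sigma^{-d}s) \to \cS(y,t_d) \to \cdots \to \cS(y,t_0) \to \cS(y,s).
\]
The last map is $\cS(y,\pi)$, and $\Sigma^d$ identifies the first with $\cS(\Sigma^d y,\pi)$. So Lemma \ref{lem:approximations} gives an exact sequence
\[
  0 \to \underline{\cS}(\Sigma^d y,s) \to \cS(y,t_d) \to \cdots \to \cS(y,t_0) \to [\cT](y,s) \to 0.
\]
Take the alternating sum of dimensions.
\end{proof}

\begin{Remark}
\label{rmk:well_defined}
The right hand side in Lemma \ref{lem:index_dimension} does not involve the resolution. As a function of $s$, it is isomorphism invariant and takes direct sums to sums. By Lemma \ref{lem:detect}, the index has the same three properties.
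\hfill $\Box$
\end{Remark}

\section{Reciprocity of ranks}
\label{sec:reciprocity}

The next lemma is the main step. It does not involve $t$.

\begin{Lemma}
\label{lem:reciprocity}
Any two $(d+2)$-angles
\[
  s_{d+1} \to \cdots \to s_0 \xrightarrow{\gamma} \Sigma^d s_{d+1}
  \quad , \quad
  x_0 \to \cdots \to x_{d+1} \xrightarrow{\eta} \Sigma^d x_0
\]
satisfy
\[
  \sum_{i=0}^{d+1} (-1)^i \rank \cS(\Sigma^{-d}\eta,s_i)
  = \sum_{j=0}^{d+1} (-1)^j \rank \cS(x_j,\gamma).
\]
\end{Lemma}

\begin{proof}
Write $\gamma_i : s_i \to s_{i-1}$ and $\xi_j : x_{j-1} \to x_j$ for the morphisms in the two doubly infinite sequences, so that
\[
  \gamma_0 = \gamma, \quad \gamma_{d+2} = \Sigma^{-d}\gamma, \quad
  \xi_0 = \Sigma^{-d}\eta, \quad \xi_{d+2} = \eta.
\]
Let $a_{i,j}$, $b_{i,j}$, $r_{i,j}$ be the ranks of the three linear maps on $\cS(x_j,s_i)$ given, respectively, by
\[
  f \mapsto f\xi_j, \qquad f \mapsto \gamma_i f, \qquad f \mapsto \gamma_i f \xi_j.
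\]
We must prove $\sum_{i=0}^{d+1} (-1)^i a_{i,0} = \sum_{j=0}^{d+1} (-1)^j b_{0,j}$.

Exactness in each variable gives
\[
  a_{i,j} + a_{i,j+1} = \dim \cS(x_j,s_i) = b_{i,j} + b_{i+1,j}.
\]
Multiply by $(-1)^{i+j}$ and sum over all $i,j \geqslant 0$ with $i+j \leqslant d+1$. The left side telescopes in $j$ and the right side in $i$, leaving
\begin{equation}
\label{equ:telescope}
  \sum_{i=0}^{d+1} (-1)^i a_{i,0} - \sum_{j=0}^{d+1} (-1)^j b_{0,j}
  = (-1)^{d} \sum_{i+j=d+1} ( a_{i,j+1} - b_{i+1,j} ).
\end{equation}

Now count the dimension of $K = \{\, f \in \cS(x_j,s_i) \mid f\xi_j = 0,\ \gamma_i f = 0 \,\}$ in two ways. By exactness, the $f$ with $f\xi_j = 0$ are the morphisms $g\xi_{j+1}$. They form a space of dimension $a_{i,j+1}$, on which $f \mapsto \gamma_i f$ has rank $r_{i,j+1}$ and kernel $K$. Likewise, the $f$ with $\gamma_i f = 0$ are the morphisms $\gamma_{i+1}g$. They form a space of dimension $b_{i+1,j}$, on which $f \mapsto f\xi_j$ has rank $r_{i+1,j}$ and kernel $K$. Hence
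\[
  a_{i,j+1} - r_{i,j+1} = \dim K = b_{i+1,j} - r_{i+1,j}.
\]
The sum on the right of \eqref{equ:telescope} is therefore
\[
  \sum_{i+j=d+1} ( r_{i,j+1} - r_{i+1,j} ) = r_{0,d+2} - r_{d+2,0}.
\]
This is zero, since $\Sigma^d$ identifies the map $f \mapsto \Sigma^{-d}\gamma \circ f \circ \Sigma^{-d}\eta$, of rank $r_{d+2,0}$, with the map $f \mapsto \gamma f \eta$, of rank $r_{0,d+2}$.
\end{proof}

\section{The error term $\theta$}
\label{sec:theta}

The goal of this section is Theorem \ref{thm:C}. The {\em defect} of a $(d+2)$-angle
\begin{equation}
\label{equ:angle}
  s_{d+1} \to \cdots \to s_0 \xrightarrow{\gamma} \Sigma^d s_{d+1}
\end{equation}
is the element $\Delta = \sum_{i=0}^{d+1} (-1)^i \idx_{\cT}(s_i)$ of $\Ksp(\cT)$. For $y \in \cS$, set
\[
  w(y) = (-1)^d \idx_{\cT}(\Sigma^d y) - \idx_{\cT}(\Sigma^{2d} y).
\]

\begin{Proposition}
\label{pro:defect}
For each $y \in \cS$, the defect of \eqref{equ:angle} satisfies
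\[
  \langle y,\Delta \rangle = \big( w(y),[\Image F\gamma] \big).
\]
\end{Proposition}

\begin{proof}
For $z \in \cS$ write
\[
  \rho(z) = \rank \cS(z,\gamma)
  \quad , \quad
  \sigma(z) = \big( \idx_{\cT}(z),[\Image F\gamma] \big).
\]
Apply Lemma \ref{lem:reciprocity} to \eqref{equ:angle} and a resolution $t_d \to \cdots \to t_0 \to \Sigma^d y \xrightarrow{\eta} \Sigma^d t_d$. Thus $x_j = t_{d-j}$ for $0 \leqslant j \leqslant d$, and $x_{d+1} = \Sigma^d y$. The image of $\cS(\Sigma^{-d}\eta,s_i)$ is $[\cT](y,s_i)$ by Lemma \ref{lem:approximations}, and $\sum_{j=0}^d (-1)^j \rho(t_{d-j}) = (-1)^d \sigma(\Sigma^d y)$ by \eqref{equ:rank}. So we obtain
\begin{equation}
\label{equ:ideal}
  \sum_{i=0}^{d+1} (-1)^i \dim\, [\cT](y,s_i)
  = (-1)^d \sigma(\Sigma^d y) - (-1)^d \rho(\Sigma^d y).
\end{equation}

The exact sequence obtained by applying $\cS(y,-)$ to \eqref{equ:angle} gives
\[
  \sum_{i=0}^{d+1} (-1)^i \dim \cS(y,s_i) = \rho(y) - (-1)^d \rho(\Sigma^d y),
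\]
because $\rank \cS(y,\Sigma^{-d}\gamma) = \rho(\Sigma^d y)$. Subtract \eqref{equ:ideal} from this, then replace $y$ by $\Sigma^d y$:
\begin{equation}
\label{equ:quotient}
  \sum_{i=0}^{d+1} (-1)^i \dim \underline{\cS}(\Sigma^d y,s_i)
  = \rho(\Sigma^d y) - (-1)^d \sigma(\Sigma^{2d} y).
\end{equation}
By Lemma \ref{lem:index_dimension}, the integer $\langle y,\Delta \rangle$ is \eqref{equ:ideal} plus $(-1)^d$ times \eqref{equ:quotient}. The terms with $\rho$ cancel. What remains is $(-1)^d \sigma(\Sigma^d y) - \sigma(\Sigma^{2d} y)$, which is $\big( w(y),[\Image F\gamma] \big)$.
\end{proof}

\begin{Theorem}
\label{thm:additive}
Exactly one group homomorphism $\theta : \Kz(\fmod \Gamma) \to \Ksp(\cT)$ has the property that every $(d+2)$-angle \eqref{equ:angle} has defect $\theta([\Image F\gamma])$.
\end{Theorem}

\begin{proof}
Each $M \in \fmod \Gamma$ is the cokernel of $F\tau$ for some morphism $\tau : s_1 \to s_0$ in $\cT$. Complete $\tau$ to a $(d+2)$-angle \eqref{equ:angle}. Then $\Image F\gamma \cong M$ by exactness. This proves uniqueness.

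For existence, let $\vartheta(M)$ be the defect of any $(d+2)$-angle with $\Image F\gamma \cong M$. Proposition \ref{pro:defect} says
\[
  \langle y,\vartheta(M) \rangle = \big( w(y),[M] \big) \quad \mbox{for all } y \in \cS.
\]
The right hand side depends only on $y$ and $[M]$, and is linear in $[M]$. By Lemma \ref{lem:detect}, it follows that $\vartheta(M)$ is independent of the chosen $(d+2)$-angle, and that $\vartheta(M) = \vartheta(M') + \vartheta(M'')$ for each short exact sequence $0 \to M' \to M \to M'' \to 0$. Hence $\theta([M]) = \vartheta(M)$ defines the required homomorphism.
\end{proof}

\section{Tropical friezes from the index}
\label{sec:friezes}

We deduce Theorem \ref{thm:D}, following \cite[sec.\ 6]{J}.

\begin{Lemma}
\label{lem:dichotomy}
If $\cS$ is $2d$-Calabi--Yau and \eqref{equ:exchange1}, \eqref{equ:exchange2} arise from an exchange pair, then at least one of $F\gamma_0$ and $F\gamma_{d+1}$ vanishes.
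\end{Lemma}

\begin{proof}
If $F\gamma_0 \neq 0$, choose $\tau : t \to s_0$ with $\gamma_0\tau \neq 0$. As $\gamma_0$ spans $\cS(s_0,\Sigma^d s_{d+1})$, the map $\cS(\tau,\Sigma^d s_{d+1})$ is injective. The Calabi--Yau property identifies its dual with $\cS(s_{d+1},\Sigma^d\tau)$, which is therefore surjective. Hence $\gamma_{d+1}$ factors through $\Sigma^d t$, and $F(\Sigma^d t) = 0$.
\end{proof}

\begin{Theorem}
\label{thm:frieze}
Let $d$ be odd and $\cS$ be $2d$-Calabi--Yau. If a group homomorphism $\varphi : \Ksp(\cT) \to \BZ$ has $\varphi\theta([M]) \geqslant 0$ for all $M \in \fmod \Gamma$, then $f = \varphi \circ \idx_{\cT}$ is a tropical frieze.
\end{Theorem}

\begin{proof}
By Remark \ref{rmk:well_defined}, the map $f$ is isomorphism invariant and takes direct sums to sums. Since $d$ is odd, Theorem \ref{thm:additive} applied to \eqref{equ:exchange1} and \eqref{equ:exchange2} gives
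\begin{align*}
  f(s_0) + f(s_{d+1})
  & = \sum_{i=1}^d (-1)^{i+1} f(x_i) + \varphi\theta\big( [\Image F\gamma_0] \big) \\
  & = \sum_{i=1}^d (-1)^{i+1} f(y_i) + \varphi\theta\big( [\Image F\gamma_{d+1}] \big).
\end{align*}
Both error terms are non-negative by assumption, and one of them is zero by Lemma \ref{lem:dichotomy}. So $f(s_0) + f(s_{d+1})$ is the maximum of the two alternating sums, as Definition \ref{def:frieze} requires.
\end{proof}

\section{An example with $d = 3$}
\label{sec:example}

We illustrate Proposition \ref{pro:defect} in the $5$-angulated category of \cite[sec.\ 7]{J}. Its indecomposable objects can be labelled $z_a$ for $a \in \BZ/9$, with $\Sigma^3 z_a = z_{a+5}$. The space $\cS(z_a,z_b)$ is $k$ for $b \in \{a,a+1\}$ and zero otherwise. For $t = z_1 \oplus z_2 \oplus z_3 \oplus z_4$, the indices are
\[
  \idx_{\cT}(z_i) = [z_i] \quad \mbox{and} \quad \idx_{\cT}(z_{5+i}) = -[z_i] \quad \mbox{for } 1 \leqslant i \leqslant 4,
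\]
together with $\idx_{\cT}(z_5) = -[z_1] + [z_2] - [z_3] + [z_4]$.

The $5$-angle $z_6 \to z_7 \to z_8 \to z_9 \to z_1 \xrightarrow{\gamma} z_2$ has defect $\Delta = [z_2] - [z_3] + [z_4]$. Hence $\langle z_a,\Delta \rangle$ is $1$ for $a \in \{1,4\}$ and $0$ otherwise.

On the other hand, $\Image F\gamma$ is the simple module at $z_1$. So $\big( w(z_a),[\Image F\gamma] \big)$ equals $-c_{a+5} - c_{a+1}$, where $c_b$ is the coefficient of $[z_1]$ in $\idx_{\cT}(z_b)$. The non-zero coefficients are $c_1 = 1$ and $c_5 = c_6 = -1$. This again gives $1$ for $a \in \{1,4\}$ and $0$ otherwise.

\end{document}
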